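\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact ghost-free completion of the predictive formulation of
the Nambu--Jona-Lasinio model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The predictive formulation of the NJL model has a Landau pole. Its
known ghost-free modification changes the finite parts of the Green
functions and leaves the effective potential unbounded from below. We
give an action with no new parameter and no Landau pole, which
reproduces the normal-parity one-loop Green functions of the formulation
exactly in a finite momentum domain, for any number of legs. The
homogeneous vacuum is proved to be its absolute minimum. Sharp limits are
found for the size of the domain, and for the order of agreement
compatible with the K\"all\'en--Lehmann representation.
\end{abstract}

\newpage

The Nambu--Jona-Lasinio (NJL) model describes the breaking of chiral
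symmetry in terms of quark loops. These loops diverge, the model is not
renormalizable, and so its predictions usually retain a trace of the
regulator (see \cite{kle} for a review). The predictive formulation of
Battistel, Dallabona and Krein \cite{BDK,BD} removes this
trace.\footnote{As in \cite{Roc}, we call it the BDK approach.} Convergent
integrals are left unregularized, and the divergent ones are reduced to
two constants. Related prescriptions are now widely used for dense matter
\cite{MSS}. A recent exact analysis at finite isospin density \cite{Khu}
shows that they correspond to removing the momentum cutoff, while a finite
momentum cutoff defines a different model.

Rochev \cite{Roc} showed that the BDK meson propagators have a Landau pole
near 1~GeV. He removed it from the Euclidean axis by a Feynman
subtraction, which keeps the values of the model parameters but changes
the momentum dependence of the amplitudes. The same ghost destabilizes the
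vacuum of the chiral $\sigma$-model \cite{Ripka}. There it was subtracted
from the two-point functions, and stability was checked numerically on a
family of hedgehog fields \cite{Hartmann}. This method also changes the
amplitudes at low momenta.

In the present paper we show that no change at low momenta is necessary.
We construct a chirally invariant action which has no Landau pole and
whose vertices with any number of legs equal the BDK ones in a finite
momentum domain. Its vacuum is stable against inhomogeneous fields of
arbitrary size. We then find how large the domain can be, and how much of
the BDK approach survives if the K\"all\'en--Lehmann representation is
required.

Our tool is a cut on the spectrum of the Dirac operator, which goes back to
the finite-mode regularization of Andrianov and Bonora \cite{AB}. The
absence of non-universal terms with such a cut was noted in \cite{Kro}.
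The different behaviour of its two-point functions at small and large
momenta is known from the spectral action \cite{ILV}. What is added here
is the exact matching to the BDK approach for all numbers of legs, the
proof of absolute stability, and the sharp limits.

We consider the two-flavour model with $n_c$ colours,
\begin{equation}
{\cal L}=\bar\psi(i\hat\partial-m_0)\psi+\frac g2
\Bigl[(\bar\psi\psi)^2+(\bar\psi i\gamma_5\vec\tau\psi)^2\Bigr],
\qquad g>0,\quad m_0\ge0 .
\end{equation}
Let $M$ be the constituent quark mass, $Q^2=-p^2$ and $\kappa=n_c/2\pi^2$.
We write the scalar loop integrals with one and two quark propagators as
$I_1=-iJ(M^2)/16\pi^2$ and $I_2=iF(Q^2)/16\pi^2$. In the leading
approximation the gap equation is
\begin{equation}
M-m_0=g\kappa MJ(M^2), \label{gap}
\end{equation}
and the inverse Euclidean meson propagators are
\begin{equation}
K_\pi=\frac{m_0}{gM}+\frac\kappa2\,Q^2F(Q^2),\qquad
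K_\sigma=\frac{m_0}{gM}+\frac\kappa2\,(Q^2+4M^2)F(Q^2). \label{K}
\end{equation}
In the chiral limit the pion-decay constant and the quark condensate $c$
are given by $f_\pi^2=\kappa M^2\ell/2$ and $2c^3=-\kappa MJ(M^2)$, where
$\ell=F(0)$.

In the BDK approach, written in the form of \cite{Roc},
\begin{equation}
F_B(Q^2)=\int_0^1du\,\log\frac{M_0^2}{M^2+u(1-u)Q^2},\qquad
J_B(y)=M_1^2-y-y\log\frac{M_0^2}{y}. \label{BDK}
\end{equation}
Since $f_\pi^2>0$, we have $M<M_0$. For $n_c=3$, $f_\pi=93$~MeV and
$c=-250$~MeV the approach gives $M=468$~MeV and $M_1=879$~MeV \cite{Roc},
so that $\ell=0.52$ and $M_0=607$~MeV. The function $F_B$ decreases and
vanishes at $Q=M_L=969$~MeV. This zero is the Landau pole.

The modification of \cite{Roc} keeps $J_B$ and replaces $F_B$ by
\begin{equation}
F_R(Q^2)=\int_0^1du\,\log\frac{M_0^2+u(1-u)Q^2}{M^2+u(1-u)Q^2}>0. \label{FR}
\end{equation}
Two difficulties remain. First, $F_R'(0)=(1-e^{-\ell})F_B'(0)$. A
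convergent integral, which the BDK approach predicts, is thus reduced to
41\% of its value. Second, the effective potential obeys
$U'(\sigma)=(\sigma-m_0)/g-\kappa\sigma J_B(\sigma^2)$ and falls as
$-\frac\kappa4\sigma^4\log\sigma^2$ at large $\sigma$.\footnote{If the
modification is restricted to $\sigma<M_0$, it defines no potential at
large $\sigma$.} The instability is not remote. In the chiral limit
\[
U(2M)-U(M)=\frac{\kappa M^4}{2}\int_1^4dx\,(4-x)(\ell-\log x)
\simeq-0.25\,\kappa M^4 .
\]

To treat both difficulties we regularize the action as a whole. Let
$\phi=(\sigma,\vec\pi)$, $e=(1,\vec0)$ and
$\Phi=\sigma+i\gamma_5\vec\tau\cdot\vec\pi$. With Hermitian Euclidean
$\gamma$-matrices the Dirac operator is
$D=\gamma_\mu(\partial_\mu+i{\cal A}_\mu)+\Phi$, where
${\cal A}=v+\gamma_5a$ contains external vector and isovector axial
sources. It acts on eight Dirac and flavour components, and
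\begin{equation}
H=D^\dagger D=-(\partial+i{\cal A})^2+|\phi|^2+E. \label{H}
\end{equation}
Here $E$ is a traceless matrix built from the field strengths and the
covariant derivative of $\Phi$. Without sources
$E=-\gamma_\mu\partial_\mu\Phi$.

We call a {\it profile} any continuous real function $L(x)$ of $x>0$ which
vanishes at large $x$. A convex profile is automatically non-negative and
non-increasing, and $L(0)$ is understood as a limit, possibly infinite.
The fields are taken smooth and periodic, with an arbitrary period cell,
and $\langle\cdots\rangle$ is the average over the cell. We define the
action per unit volume by
\begin{equation}
S=\frac{\langle|\phi-m_0e|^2\rangle}{2g}
-\frac{\kappa b}{2}\langle|\phi|^2\rangle
+\frac{n_c}{2}\int\frac{d^4k}{(2\pi)^4}\sum_{\alpha=1}^8
\langle k,\alpha|L(H)|k,\alpha\rangle . \label{S}
\end{equation}
Here $b$ is a constant, and $|k,\alpha\rangle$ are plane waves of unit mean
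square. The last term is the trace of $\frac{n_c}{2}L(H)$ per unit volume.
For $L=-\log x$ it would be the unregularized real part of the quark
loop, which generates the Green functions of normal parity.\footnote{The
phase of $\det D$ is finite and is left untouched, as usual. It does not
affect the modulus of the weight in the functional integral. The fields
$v$ and $a$ are only sources, so the difficulties found in \cite{AR} for
dynamical vector fields do not arise. Tensor sources are not considered.}
A local chiral transformation acts on $H$ by unitary conjugation and
preserves $|\phi|$. Hence the vector and axial Ward identities hold for
every profile and at all momenta.

Introduce
\begin{equation}
L_1(y)=\int_y^\infty dx\,L(x),\qquad L_2(y)=\int_y^\infty dx\,L_1(x),\qquad
J(y)=L_1(y)+b. \label{J}
\end{equation}
We say that the action is {\it matched up to} $Y>M^2$ if
$L(x)=\log(M_0^2/x)$ for $x\le Y$ and $b=M_1^2-L_1(0)$. In this case
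$J(y)=J_B(y)$ for $y\le Y$. Our principal choice is\footnote{The profile
$L_+$ equals $\log\max(x,M_0^2)-\log x$, which is also the integrated
one-loop flow with Litim's regulator \cite{Lit}.}
\begin{equation}
L_+(x)=\max\Bigl(\log\frac{M_0^2}{x},\,0\Bigr),\qquad b=M_1^2-M_0^2.
\label{Lplus}
\end{equation}
It is convex, is matched up to $M_0^2$, and contains only the two BDK
constants.

The corner of $L_+$ can be rounded. Let $\theta_\epsilon$ be the
convolution of $\max(t,0)$ with a smooth even probability density supported
in $[-\epsilon,\epsilon]$. This function is convex and non-decreasing.
Therefore $L_\epsilon(x)=\theta_\epsilon(\log(M_0^2/x))$ is a smooth convex
profile, matched up to $M_0^2e^{-\epsilon}$. The vertices of $L_+$ are
understood as the limits of those of $L_\epsilon$.

We now calculate the vertices for an arbitrary smooth profile. Put
$H=-\partial^2+M^2+V$. The term of order $V^n$ in the last part of
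(\ref{S}) is given by the standard expansion of a trace function
\cite{Sui}:
\begin{equation}
\frac{n_c}{2n}\sum\int\frac{d^4k}{(2\pi)^4}\,L'[x_1,\dots,x_n]\,
{\rm tr}\,(V_{12}V_{23}\cdots V_{n1}),\qquad x_j=(k+q_j)^2+M^2. \label{exp}
\end{equation}
The sum runs over the Fourier components of the fields. The $q_j$ are
partial sums of external momenta, and $V_{ij}$ is the matrix element of $V$
between $k+q_i$ and $k+q_j$. By (\ref{H}) it is at most linear in $k$. The
divided difference of $L'$ has the Hermite representation
\[
L'[x_1,\dots,x_n]=\int_{u_j\ge0}d^nu\;\delta\Bigl(1-\sum u_j\Bigr)\,
L^{(n)}\Bigl(\sum u_jx_j\Bigr),
\]
which for $L=-\log x$ is the Feynman parametrization. With
$\bar q=\sum u_jq_j$ and $l=k+\bar q$ we have $\sum u_jx_j=l^2+\Delta$, where
\begin{equation}
\Delta=M^2+\sum_ju_j(q_j-\bar q)^2. \label{Delta}
\end{equation}
The shift is legitimate because the integrand has compact support. Odd
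powers of $l$ drop out, and integration by parts gives
\begin{equation}
\int\frac{d^4l}{(2\pi)^4}\,l_{\mu_1}\cdots l_{\mu_{2r}}L^{(n)}(l^2+\Delta)
=\frac{(-1/2)^r}{16\pi^2}\,\delta_{\mu_1\dots\mu_{2r}}\,L^{(n-r-2)}(\Delta).
\label{master}
\end{equation}
Here $2r\le n$, $L^{(-1)}=-L_1$, and $\delta_{\mu_1\dots\mu_{2r}}$ is the sum
over pairings of products of Kronecker symbols.

The function $L_1$ occurs only for $(n,r)=(1,0)$ and $(2,1)$. If it is
replaced by $L_1+b$, these two terms change by
\[
\frac{n_cb}{32\pi^2}\Bigl\langle-{\rm tr}\,({\cal A}^2+|\phi|^2-M^2)
+{\rm tr}\,{\cal A}^2\Bigr\rangle
=-\frac{\kappa b}{2}\langle|\phi|^2-M^2\rangle .
\]
Up to a constant this is the second term of (\ref{S}). That term is
therefore included by setting $L^{(-1)}=-J$ in (\ref{master}).

Without sources $V=2M\delta\sigma+|\delta\phi|^2-\gamma_\mu\partial_\mu\Phi$,
where $\delta\phi=\phi-Me$. The term $n=1$ is
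$-\frac\kappa2J(M^2)\langle2M\delta\sigma+|\delta\phi|^2\rangle$. Since
${\rm tr}\,(\gamma_\mu\partial_\mu\Phi)^2=8(\partial\phi)^2$, the quadratic
part of the term $n=2$ is
$\frac\kappa4F(Q^2)(4M^2|\delta\sigma|^2+Q^2|\delta\phi|^2)$ for each
Fourier component. We recover (\ref{gap}) and (\ref{K}), with $J$ from
(\ref{J}) and
\begin{equation}
F(Q^2)=\int_0^1du\,L\bigl(M^2+u(1-u)Q^2\bigr)
=\frac{2}{Q^2}\int_{M^2}^{M^2+Q^2/4}
\frac{L(x)\,dx}{\sqrt{1-4(x-M^2)/Q^2}} . \label{F}
\end{equation}
For an exponential $L$ this is the familiar heat-kernel form factor
\cite{BV}. For a vector source with transverse part $v_T$, and with
$\Delta=M^2+u(1-u)Q^2$, the same two terms give
\begin{multline}
\frac{n_c}{32\pi^2}\int_0^1du\;{\rm tr}\Bigl\{[J(\Delta)-J(M^2)]\,|v|^2
+\tfrac12L(\Delta)\bigl[(1-2u)^2|Q\cdot v|^2+Q^2|v_T|^2\bigr]\Bigr\}\\
=\frac{n_c}{16\pi^2}\,Q^2\,{\rm tr}|v_T|^2\int_0^1du\,u(1-u)L(\Delta).
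\label{VV}
\end{multline}
The last step uses
$\int du\,[J(\Delta)-J(M^2)]=-\frac12Q^2\int du\,(1-2u)^2L(\Delta)$, which
follows by integration by parts.

We can now state the first result. By a BDK Green function we mean the
quark loop whose convergent part is unregularized and whose divergent part
is fixed by the one- and two-point functions of \cite{BDK} and by the Ward
identities.

\medskip\noindent
(A) {\it Let a smooth profile be matched up to $Y$. Then every
normal-parity one-loop function with scalar, pseudoscalar, vector and axial
legs equals the BDK function whenever its Euclidean external momenta satisfy
\begin{equation}
\sum_i|p_i|\le4\sqrt{Y-M^2}. \label{window}
\end{equation}
For the profile $L_+$ this holds for $\sum|p_i|<2Q_0$, where
$Q_0=2\sqrt{M_0^2-M^2}$.}
\medskip

To prove it, note that the $q_j$ lie on a closed polygon of perimeter
$P=\sum|p_i|$. Take two points $q'$ and $q''$ which cut the perimeter in
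halves, and let $q_*$ be their midpoint. Then
$|q_j-q_*|\le\frac12(|q_j-q'|+|q_j-q''|)\le P/4$. The sum in (\ref{Delta})
can only increase if $\bar q$ is replaced by $q_*$. Consequently
$M^2\le\Delta\le M^2+P^2/16\le Y$, and the right side of (\ref{master})
involves only the matched part of the profile.

If $n-r>2$, the integral (\ref{master}) converges for $L=-\log x$, and the
same formula holds for it. The regularized and unregularized values are
thus equal. If $n-r=2$ or $1$, we obtain $\log(M_0^2/\Delta)$ or
$-J_B(\Delta)$. Their derivatives of sufficiently high order in the external
momenta again equal the unregularized convergent integrals.

It remains to compare the subtractions, since we have used $D^\dagger D$ and
the BDK approach uses $D$. For convergent expressions the identity
$2\,{\rm Re\,Tr}\log D={\rm Tr}\log D^\dagger D$ needs no regularization.
By power counting, the two sets of functions can therefore differ only by
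the vertices of a local polynomial functional of dimension at most four.
Both sets obey the Ward identities, so this functional is invariant. It is
then a combination of $|\phi|^2$, $|\phi|^4$, the square of the covariant
derivative of $\phi$, and the squares of the field strengths. The
coefficients are determined by the scalar one-point function and by the
scalar, pseudoscalar and vector two-point functions. In the domain
(\ref{window}) these are given by (\ref{gap}), (\ref{K}) and (\ref{VV}) with
$J=J_B$ and $L=\log(M_0^2/x)$. They coincide with eqs.~(42), (44), (45) and
(49) of \cite{BDK} once the consistency relations of that work are imposed.
All the coefficients vanish, and (A) is proved.

In particular, $J(M^2)$ and $F(0)$ are the BDK functions of $M$ for all
$M<M_0$. The BDK condition for the quark mass and all parameter values are
thus unchanged. With the values above, $Q_0=773$~MeV.

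The second result concerns the ghost and the vacuum.

\medskip\noindent
(B) {\it Let $L$ be a convex profile, and let $M>0$ be a solution of
(\ref{gap}) with $L(M^2)>0$. Then $F(Q^2)>0$ for all $Q^2\ge0$, so there is no
Landau pole. Moreover, in the absence of sources every field satisfies
\begin{equation}
S[\phi]\ge S[Me]+\frac{m_0}{2gM}\,\langle|\phi-Me|^2\rangle . \label{stab}
\end{equation}
For $L_+$, and for $L_\epsilon$ with $\epsilon<\ell$, the minimum is reached
only at $\phi=Me$ and, if $m_0=0$, at its constant chiral rotations.}
\medskip

Positivity of $F$ follows at once from (\ref{F}), since $L\ge0$ and
$L(M^2)>0$. To prove (\ref{stab}) we use the argument of Peierls \cite{Pei}.
Put $y=\langle|\phi|^2\rangle$. A derivative has zero average, so
$\langle k,\alpha|H|k,\alpha\rangle=k^2+y$. Jensen's inequality for the
spectral measure of $H$ in this state gives
\begin{equation}
\langle k,\alpha|L(H)|k,\alpha\rangle\ge L(k^2+y). \label{Jensen}
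\end{equation}
After integration over $k$, the last term of (\ref{S}) is at least
$\frac\kappa2L_2(y)$, with equality for constant fields. Next,
$L_2''=L\ge0$, and hence
\begin{equation}
L_2(y)\ge L_2(M^2)-L_1(M^2)(y-M^2). \label{tangent}
\end{equation}
Therefore
\[
S[\phi]-S[Me]\ge\frac{y-M^2-2m_0(\langle\sigma\rangle-M)}{2g}
-\frac\kappa2J(M^2)(y-M^2).
\]
By (\ref{gap}), $\kappa J(M^2)=(1-m_0/M)/g$. The right side becomes
$\frac{m_0}{2gM}(y-2M\langle\sigma\rangle+M^2)$, which is (\ref{stab}).

Uniqueness is evident for $m_0>0$. For $m_0=0$ a minimum must saturate
(\ref{tangent}), which forces $y=M^2$. It must also saturate (\ref{Jensen})
for almost all $k$. The matched profiles are strictly convex near $M^2$. For
small $k$ all eight plane waves are then eigenvectors of $H$ with eigenvalue
$k^2+M^2$, so $V=0$. The equality ${\rm tr}\,V=0$ gives $|\phi|=M$, and
${\rm tr}\,V^2=0$ then gives $\partial\phi=0$. This proves
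(B).\footnote{For the special case of a chiral density wave in the
proper-time scheme, stability of the vacuum was noted in \cite{TN}.}

Thus the single choice (\ref{Lplus}) removes both difficulties. For it
$F=F_B$ at $Q\le Q_0$, while at $Q>Q_0$ the integral (\ref{F}) gives
\begin{equation}
F=F_B+z\log\frac{z+t}{z-t}-2t,\qquad
z=\sqrt{1+\frac{4M^2}{Q^2}},\quad t=\sqrt{1-\frac{Q_0^2}{Q^2}} .
\end{equation}
The origin of the ghost is also visible in (\ref{F}). It comes entirely from
the part of the spectrum of $H$ above $M_0^2$, where $\log(M_0^2/x)$ is
negative. It was asked in \cite{Roc} whether the regulator mass is an object
external to the model. In the present construction no such mass is
introduced: the spectrum is cut at the zero of the BDK logarithm itself.

Let us see whether the domain of exact agreement can be enlarged. No
ghost-free scheme can reach $Q=M_L$, where $F_B$ vanishes.

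\medskip\noindent
(C) {\it If $L\ge0$ and $F=F_B$ for $Q\le Q_1$, then $Q_1\le Q_0$. A convex
profile which reaches this limit equals $L_+$ for $x\ge M^2$. If $L$ may
change sign, then for every $Q_1<M_L$ there is a smooth profile, matched up
to $Y=M^2+Q_1^2/4$, for which $F>0$ on the whole Euclidean axis.}
\medskip

Indeed, the second form of (\ref{F}) is an Abel equation for $L$, and its
continuous solution is unique. Thus $F=F_B$ for $Q\le Q_1$ implies
$L(x)=\log(M_0^2/x)$ on $[M^2,M^2+Q_1^2/4]$. This is non-negative only if
$Q_1\le Q_0$. A convex profile which vanishes at $M_0^2$ vanishes beyond it.

For the last assertion choose $Y'$ with $Y<Y'<M^2+M_L^2/4$, and set
\[
L(x)=\chi(x)\log\frac{M_0^2}{x}+A\,h(x),\qquad A>0.
\]
Here $\chi$ is smooth, equals one for $x\le Y'$ and vanishes at large $x$.
The function $h\ge0$ is smooth, is supported in $(Y,Y')$ and has unit
integral. For $Q^2\le4(Y'-M^2)$ we have $F\ge F_B>0$. For larger $Q$,
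eq.~(\ref{F}) shows that the second term contributes at least $2A$ to
$Q^2F$. The first term contributes a continuous function with a finite limit
at infinity, which is therefore bounded. A large enough $A$ makes $F$
positive, and (C) is proved.

So, if only the absence of the Landau pole is required, as in \cite{Roc},
the exact agreement (A) can be extended arbitrarily close to the pole. The
absolutely stable action (\ref{Lplus}) covers 80\% of this range. We have
not established absolute stability for $Q_0<Q_1<M_L$.

Exact agreement has a price. A function which is analytic on the Euclidean
axis and equals $F_B$ on an interval is $F_B$ itself. Hence the ghost-free
$F$ above is not analytic on the whole axis. Amplitudes at time-like momenta
are defined by continuation from the domain (\ref{window}), and they are the
BDK amplitudes. Meson loops are to be calculated with the Euclidean
functions.

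One may instead insist on the K\"all\'en--Lehmann representation and ask how
many terms of the low-momentum expansion of $F_B$ can be kept. We answer
this for an arbitrary prescription for $I_2$ in the chiral limit.

The representation means that $1/K_\pi$ and $1/K_\sigma$ are Stieltjes
functions of $w=Q^2/4M^2$. These are the functions
$C+\int_{[0,\infty)}d\rho(s)/(s+w)$ with $C\ge0$ and $d\rho\ge0$. A non-zero
$f(w)$ is a Stieltjes function if and only if $1/(wf(w))$ is one
(\cite{SSV}, Theorems 6.2 and 7.3). The condition on the pion thus says that
$F$ is a Stieltjes function. Since $F(0)=\ell$ is finite, it reads
\begin{equation}
F=\int\frac{d\nu(\xi)}{1+\xi w},\qquad \xi\ge0,\quad d\nu\ge0,\quad
\int d\nu=\ell . \label{nu}
\end{equation}
The condition on the sigma-meson says that
\[
\frac{1+w}{w}\,F=\frac\ell w+\int\frac{(1-\xi)\,d\nu(\xi)}{1+\xi w}
\]
is a Stieltjes function. By uniqueness of the representing measure, this
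holds exactly when $\nu$ is supported in $[0,1]$. We call such $F$
{\it admissible}.

\medskip\noindent
(D) {\it An admissible $F$ with $F-F_B=O(Q^{2N+2})$, $N\ge1$, exists if and
only if}
\begin{equation}
\frac{4\pi^2f_\pi^2}{n_cM^2}=\ell\;\ge\;\ell_N=
\sum_{j=1}^{\lfloor N/2\rfloor}\frac1j
+\sum_{j=1}^{\lceil N/2\rceil}\frac{2}{2j+1}. \label{lN}
\end{equation}

For the proof we expand (\ref{BDK}):
\[
F_B=\ell+\sum_{j\ge1}a_j(-w)^j,\qquad
a_j=\frac1j\int_0^1du\,[4u(1-u)]^j=\int_0^1d\xi\,\xi^{j-1}\sqrt{1-\xi}.
\]
The required agreement means that $\int\xi^jd\nu=a_j$ for $1\le j\le N$.
Write $N=2n+\delta$ with $\delta=0$ or $1$. Let $R(\xi)$ be the Jacobi
polynomial of degree $n$ for the weight $(1-\xi)^{\delta+1/2}$ on $[0,1]$,
normalized by $R(0)=1$:
\begin{equation}
(1-\xi)^{\delta+1/2}R(\xi)=\frac1{n!}\frac{d^n}{d\xi^n}
\bigl[\xi^n(1-\xi)^{n+\delta+1/2}\bigr]. \label{Rod}
\end{equation}
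The polynomial $T=(1-\xi)^\delta R^2$ is non-negative on $[0,1]$. The
polynomial $1-T$ has degree $N$ and no constant term. Hence
\begin{equation}
\ell\ge\int(1-T)\,d\nu=\int_0^1\frac{d\xi}{\xi}
\Bigl[(1-\xi)^{1/2}-(1-\xi)^{\delta+1/2}R^2\Bigr]. \label{bound}
\end{equation}
Since $(R-1)/\xi$ has degree less than $n$, orthogonality allows us to
replace $R^2$ by $R$ in the last integral. We insert a factor $\xi^s$, use
(\ref{Rod}) and integrate by parts $n$ times. In terms of Euler's beta
function the result is
\[
B(s,\tfrac32)\Bigl[1-\prod_{j=1}^{n}\Bigl(1-\frac sj\Bigr)
\prod_{j=1}^{n+\delta}\Bigl(1+\frac{2s}{2j+1}\Bigr)^{-1}\Bigr].
\]
It tends to $\ell_N$ as $s\to0$, so (\ref{lN}) is necessary.

Conversely, take the quadrature for the weight $\sqrt{1-\xi}$ whose nodes
$\xi_i\in(0,1]$ are the zeros of $(1-\xi)^\delta R$. This is the Gauss rule
for $\delta=0$ and the Radau rule for $\delta=1$. It has positive weights
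$\lambda_i$ and is exact through degree $N-1$ (see \cite{KN} for this
classical method). Put masses $\lambda_i/\xi_i$ at the points $\xi_i$. The
resulting measure has the moments $a_1,\dots,a_N$. As $T$ vanishes on its
support, the equality in (\ref{bound}) shows that its total mass is $\ell_N$.
Adding the mass $\ell-\ell_N$ at $\xi=0$ completes the proof.

The first thresholds are $\ell_1=2/3$, $\ell_2=5/3$ and $\ell_3=31/15$, and
$\ell_N$ grows as $2\log N$. For $n_c=3$ and $f_\pi=93$~MeV they correspond
to $M\le413$, $261$ and $235$~MeV. At the BDK value $\ell=0.52$, therefore,
no prescription for $I_2$ with K\"all\'en--Lehmann propagators can keep even
the slope of $F_B$. By (\ref{nu}) it can keep at most the fraction
$3\ell/2=78\%$.

Absolute stability, on the other hand, is compatible with every admissible
$F$. Define
\[
L_\nu(x)=\int d\nu(\xi)\,\bigl(1-\xi+\xi x/M^2\bigr)^{-3/2}.
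\]
This function is positive, convex and non-increasing for $x>0$. Since
$\int_0^1du\,[1+4u(1-u)\xi w]^{-3/2}=(1+\xi w)^{-1}$, it gives (\ref{nu})
when inserted in (\ref{F}). Multiply it by $\eta(x/\Lambda^2)$, where $\eta$
is a smooth convex profile with $\eta(0)=1$, and choose $b$ to keep $J(M^2)$
fixed. The product is a convex profile, so the Ward identities and
(\ref{stab}) hold for all large $\Lambda$. By (\ref{master}) all vertices
converge as $\Lambda\to\infty$, and the limiting propagators have the given
$F$. In this sense the propagators (\ref{FR}) also belong to a stable
action, with $L=\log[1+(M_0^2-M^2)/x]$. Its function $J(y)$, however, differs
from $J_B(y)$ away from the vacuum.

In conclusion we turn to the model beyond the chiral limit. Statements (A)
and (B) hold for any $m_0\ge0$ at which $M<M_0$. The meson spectrum of the
matched action is therefore exactly the BDK one. For example, the estimate
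$m_\sigma^2\simeq4M^2+0.21m_\pi^2$ is retained, whereas (\ref{FR}) changes
the coefficient to $0.26$ \cite{Roc}. For the profiles $L_\epsilon$ all
vertices are continuous functions of the Euclidean momenta, and for $m_0>0$
both propagators are bounded by $gM/m_0$. Every meson-loop diagram built
from them is thus finite for any value of the meson cutoff. Such a cutoff is
still needed, as in the traditional schemes, but it no longer has to lie
below a ghost. By (\ref{stab}), the $1/n_c$ expansion is now made around the
absolute minimum of the action.

\end{document}
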